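\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\up}{\mathbb{U}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ga}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bk}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\z}{\bar z}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}
\title[Liouville action and Killing fields]{Liouville action, Killing fields and Weil--Petersson metric: a short proof of the Takhtajan--Teo theorem}
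\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takhtajan and Teo proved that the classical Liouville action of a Kleinian group of Class $A$ is a regularized hyperbolic volume, an antiderivative of the difference of Fuchsian and Kleinian projective connections, and a K\"ahler potential of the Weil--Petersson metric. We give a short proof of all three statements. The first variation is computed from one explicit 2-form built out of Killing fields. The proof uses neither Epstein surfaces nor second fundamental forms, and it never differentiates the boundary terms of the action.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A compact Riemann surface uniformized by a Kleinian group carries two projective connections, the Fuchsian one $P_F$ and the Kleinian one $P_K$. Their difference is a $(1,0)$-form on the deformation space. For Schottky groups, Zograf and Takhtajan \cite{ZT} found its antiderivative, the classical Liouville action, and Krasnov \cite{Kr} interpreted this function, for classical Schottky groups, as a regularized hyperbolic volume. For quasi-Fuchsian groups, McMullen \cite{McM} showed by a reciprocity law that the form is $\pa$-closed.

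Takhtajan and Teo \cite{TT} unified these results. They defined a Liouville action functional $S[\phi]$ on conformal metrics $e^\phi|dz|^2$ on $X=\Ga\bk\Omega$ for every Kleinian group $\Ga$ of Class $A$. This class contains the purely loxodromic Schottky and quasi-Fuchsian groups and their free combinations. They proved the holography principle
\begin{equation}\label{I}
\mathcal{E}[\phi]=S[\phi]-\iint_X e^\phi d^2z+4\pi\chi(X)\log2,
\end{equation}
where $\mathcal{E}[\phi]$ is $-4$ times the regularized volume of the 3-manifold bounded by $X$. For the value $S$ of the action at the hyperbolic metric, a function on the deformation space $\D(\Ga)$, they proved
\begin{align}
\pa S&=2(P_F-P_K),\label{II}\\
\bar\pa\pa S&=-2i\,\omega_{WP}.\label{III}
\end{align}
We give a short proof of \eqref{I}--\eqref{III}, for the same groups and the same functional.

The central statement is \eqref{II}. In \cite{TT} it is obtained by differentiating every term of the action, including integrals along paths that cross the limit set. Krasnov and Schlenker \cite{KS} found a more geometric proof, which differentiates the volume instead. It has four steps: foliate the ends by equidistant Epstein surfaces, apply the Schl\"afli formula of Rivin and Schlenker \cite{RS}, rewrite the result in terms of fundamental forms at infinity, and identify the traceless part of the second of these forms with a Schwarzian derivative. Bridgeman and Bromberg \cite{BB} reworked this approach using the Osgood--Stowe differential. There are also approaches through Chern--Simons theory \cite{GM,EFW}, and extensions to groups with cusps or torsion \cite{GMR,PT}.

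Like Krasnov and Schlenker, we differentiate the volume, but we replace their four steps by the following observation. Let $\beta=t^{-2}dx\wedge dy$ in the upper half-space. Under a deformation with velocity field $Y$, the area $A_\vep$ of a cut-off surface and twice the volume $V_\vep$ inside it both vary by the integral of the Lie derivative $\Lie_Y\beta$, up to explicit forms that are smooth at $t=0$. For the area this is the formula for the area of a graph. For the volume it is Lemma \ref{key}, which by symmetry has to be checked only for translations. Thus $\Lie_Y\beta$ cancels from the derivative of $A_\vep-2V_\vep$, and one can set $t=0$ in what is left. The resulting integrand is, point by point, the pairing of $P_F-P_K$ with a harmonic Beltrami differential. The cut-off surfaces need no special geometry, so we simply let the deformation carry them along.

Several ingredients are borrowed, although we prove them here. Our proof of \eqref{I} is the Stokes argument of \cite[Section 5]{TT}, with the computation reduced to the map $1/z$ and with an arbitrary cut-off function. The description of a deformation by a function with values in Killing fields, and the relation between curl and multiplication by $i$, are taken from Hodgson and Kerckhoff \cite{HK}. The use of Taylor polynomials as boundary values of such a function is taken from Bromberg \cite{Br}. Lemma \ref{lift}, which also gives \eqref{III}, contains formulas of Ahlfors \cite{Ah}, derived by means of Schumacher's horizontal lift \cite{Sch}. The form in Lemma \ref{key} is related to the flux of constant mean curvature surfaces \cite{KKMS}. Only definitions are taken from \cite{TT}, and only classical facts about Kleinian groups and their deformations are quoted without proof.

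Section 2 recalls the definition of the action, and Section 3 proves \eqref{I}. Section 4 constructs the field $Y$, and Section 5 proves \eqref{II} and \eqref{III}.

\section{Liouville action functional}

Let $\Ga$ be a non-elementary, purely loxodromic, geometrically finite Kleinian group with region of discontinuity $\Omega\neq\emptyset$ and limit set $\Lambda\ni\infty$. It acts on $\up^3=\{(z,t):z=x+iy\in\CC,\ t>0\}$ by isometries of the metric $t^{-2}(|dz|^2+dt^2)$. The quotient $M=\Ga\bk(\up^3\cup\Omega)$ is a compact manifold with boundary $X=\Ga\bk\Omega$ \cite{Mar}. The surface $X$ may be disconnected. We write $\chi=\chi(X)$ and $d^2z=dx\wedge dy$.

A conformal metric on $X$ is given by a smooth real function $\phi$ on $\Omega$ with
\begin{equation}\label{field}
\phi\circ\g+\log|\g'|^2=\phi,\qquad\g\in\Ga.
\end{equation}
The hyperbolic metric is the solution of the Liouville equation $\phi_{z\z}=\frac12e^\phi$.

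\subsection{Chains}
We use integer combinations of symbols $C$, $C\otimes[\g]$ and $C\otimes[\g_1|\g_2]$, where $C$ is a smooth singular simplex. They are paired with forms indexed by group elements; for instance, $\la\eta,C\otimes[\g]\ra=\int_C\eta_\g$. The ordinary boundary $\pa'$ is adjoint to $d$. The operator $\pa''$ given by
\begin{align*}
\pa''(C\otimes[\g])&=\g^{-1}C-C,\\
\pa''(C\otimes[\g_1|\g_2])&=\g_1^{-1}C\otimes[\g_2]-C\otimes[\g_1\g_2]+C\otimes[\g_1]
\end{align*}
commutes with $\pa'$ and is adjoint to the coboundary
\[
(\de\eta)_\g=\g_*\eta-\eta,\qquad
(\de\eta)_{\g_1,\g_2}=(\g_1)_*\eta_{\g_2}-\eta_{\g_1\g_2}+\eta_{\g_1},
\]
which satisfies $\de^2=0$.

The group $\Ga$ is of \emph{Class $A$} if it has a fundamental region $R\subset\up^3\cup\Omega$ that is a finite cell complex with no vertices in $\up^3$ and meets no two equivalent components of $\Omega$. The sides and edges of $R$ in $\up^3$, labelled by the elements that identify them, form chains $T$ and $E$ with
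\begin{equation}\label{chains}
\pa'R=-F+\pa''T,\qquad \pa'T=L-\pa''E.
\end{equation}
Here $F$, $L$ and $\pa'E$ lie in $\Omega$, and $F$ is a fundamental domain for $\Ga$ in $\Omega$. This is all we use about $R$. Note that \eqref{chains} gives $\pa'F=\pa''L$.

Let $W$ be obtained from $E$ by replacing each edge labelled $[\g_1|\g_2]$ with a rectifiable path in $\CC\setminus\{\g_1\infty,\g_1\g_2\infty\}$ that has the same endpoints. Particular paths are chosen in \cite{TT}, but any will do.

\subsection{The action}
For $\g\in\Ga$ with $q=\g\infty\neq\infty$ put
\[
\kappa_\g=d\arg(z-q),\qquad
\theta_\g=\Bigl(\phi+\log\frac{|z-q|^2}{4}\Bigr)\kappa_\g .
\]
These forms, and the similar ones in Section 3, are defined to be zero if $q=\infty$. Since $\g''/\g'=-2/(z-\g^{-1}\infty)$, equation \eqref{field} gives $2\kappa=\de\im(\phi_zdz)$. Hence $\de\kappa=0$. It follows that $\phi$ drops out of $(\de\theta)_{\g_1,\g_2}$, which extends to a smooth form on $\CC\setminus\{\g_1\infty,\g_1\g_2\infty\}$.

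\begin{definition}
The Liouville action functional of a Class $A$ group is
\[
S[\phi]=\iint_F\bigl(|\phi_z|^2+e^\phi\bigr)d^2z-2\la\theta,L\ra+2\la\de\theta,W\ra .
\]
\end{definition}

This is the functional of \cite[Sections 2.3.3 and 6.2.2]{TT}, where the notation is $\check\theta=-4i\theta$ and $\check u=-4i\,\de\theta$.

For a smooth real function $h$ on $X$, Stokes' theorem applied to $h\im(\phi_zdz)$ gives
\[
\la h\kappa,L\ra=\iint_F\bigl(\re(h_{\z}\phi_z)+h\phi_{z\z}\bigr)d^2z .
\]
So the derivative of $S[\phi]$ in the direction $h$ is $\iint_Xh(e^\phi-2\phi_{z\z})d^2z$, and the hyperbolic metric is the critical point. For $h=1$ the Gauss--Bonnet theorem yields
\begin{equation}\label{GB}
\la\kappa,L\ra=-\pi\chi .
\end{equation}

\section{Holography}

\subsection{Regularized volume}
A \emph{cut-off function} for $\phi$ is a smooth function on $M$ whose lift has the form
\[
f=te^{\psi/2},\qquad \psi\in C^\infty(\up^3\cup\Omega,\mathbb{R}),\quad\psi|_\Omega=\phi .
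\]
Equivalently, $f>0$ in the interior, while $f=0$ and $f_t=e^{\phi/2}$ on the boundary. These conditions are convex, and by \eqref{field} they are $\Ga$-invariant. A partition of unity on $M$ therefore produces such a function.

Let $V_\vep$ be the hyperbolic volume of $M_\vep=\{f\geq\vep\}$ and $A_\vep$ the area of $X_\vep=\{f=\vep\}$. The regularized Einstein--Hilbert action is
\[
\mathcal{E}[\phi]=2\lim_{\vep\to0}\bigl(A_\vep-2V_\vep+2\pi\chi\log\vep\bigr).
\]

Both $V_\vep$ and $A_\vep$ are governed by the form
\[
\beta=t^{-2}d^2z,\qquad d\beta=-2\,\vol,
\]
where $\vol$ is the hyperbolic volume form. Indeed, near a compact part of $\Omega$ the level surfaces of $f$ are graphs over the $z$-plane. We orient them by $d^2z$, so that $\pa M_\vep=-X_\vep$. Their squared Euclidean slope is $t^2m$, where $m=|\psi_z|^2/(1+t\psi_t/2)^2$. Hence their area form is the restriction of
\begin{equation}\label{area}
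\sqrt{1+t^2m}\;\beta=\beta+\alpha,\qquad\alpha=\frac{m\,d^2z}{1+\sqrt{1+t^2m}} .
\end{equation}
The form $\alpha$ is smooth up to $t=0$, where it equals $\frac12|\phi_z|^2d^2z$.

\subsection{The holography principle}
Regard $\kappa_\g$ as a form in $(z,t)$ and put
\[
\tau_\g=\log\Bigl(1+\frac{|z-q|^2}{t^2}\Bigr)\kappa_\g,\qquad q=\g\infty .
\]
This form is smooth on $\up^3$, including the line $z=q$. Near $\Omega$,
\begin{equation}\label{split}
\tau_\g=\tilde\theta_\g-2\log(f/2)\,\kappa_\g,\qquad
\tilde\theta_\g=\Bigl(\psi+\log\frac{|z-q|^2+t^2}{4}\Bigr)\kappa_\g,
\end{equation}
and $\tilde\theta$ is a smooth extension of $\theta$.

\begin{lemma}\label{tau}
\textup{(i)} $\de\beta=-d\tau$.

\textup{(ii)} The form $(\de\tau)_{\g_1,\g_2}$ is closed. It extends continuously to the boundary points in $\CC\setminus\{\g_1\infty,\g_1\g_2\infty\}$, and its restriction to this set is $(\de\theta)_{\g_1,\g_2}$.
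\end{lemma}

\begin{proof}
(i) Affine maps preserve $\beta$, so it suffices to treat $\g(z)=1/z$, which acts by $(z,t)\mapsto(\z,t)/(|z|^2+t^2)$. This involution preserves $r=|z|^2/t^2$, reverses $\arg z$, and takes $\log|z|$ to $-\log|z|-\log(1+1/r)$. Since $\beta=r\,d\log|z|\wedge d\arg z$,
\[
\g_*\beta-\beta=r\,d\log(1+1/r)\wedge d\arg z=-d\log(1+r)\wedge d\arg z .
\]

(ii) By (i), $d\de\tau=-\de^2\beta=0$. Near the boundary points in question the forms $\de\kappa$ and $\de\tau+2\log t\,\de\kappa$ are smooth, because $(t\circ\g_1^{-1})/t$ is smooth and positive there. At $t=0$ the form $\de\kappa$ vanishes on horizontal vectors by Section 2.2. It also vanishes on vertical vectors, since M\"obius maps keep them vertical. So $\log t\,\de\kappa=O(t\log t)$, and $\de\tau$ extends continuously. Since $f$ is invariant, \eqref{split} shows that the extension restricts to $\de\theta$ on $\Omega$, which is dense in $\CC$.
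\end{proof}

\begin{theorem}\label{holography}
For a Class $A$ group, any conformal metric $\phi$ and any cut-off function, the limit $\mathcal{E}[\phi]$ exists and
\[
\mathcal{E}[\phi]=S[\phi]-\iint_Xe^\phi d^2z+4\pi\chi\log2 .
\]
\end{theorem}

\begin{proof}
Choose a vector field on $M$ on which $df=1$ near $X$. For small $\vep$, its time-$\vep$ flow maps $M$ onto $M_\vep$. The lifted flow carries our chains to chains $R_\vep,F_\vep,\dots$ that still satisfy \eqref{chains}. By Stokes' theorem and Lemma \ref{tau}(i),
\[
2V_\vep=-\la d\beta,R_\vep\ra=\la\beta,F_\vep\ra+\la d\tau,T_\vep\ra
=\la\beta,F_\vep\ra+\la\tau,L_\vep\ra-\la\de\tau,E_\vep\ra .
\]
Hence, by \eqref{area},
\[
A_\vep-2V_\vep=\la\alpha,F_\vep\ra-\la\tau,L_\vep\ra+\la\de\tau,E_\vep\ra .
\]
The first term tends to $\frac12\iint_F|\phi_z|^2d^2z$. By \eqref{split} and \eqref{GB},
\[
\la\tau,L_\vep\ra=\la\theta,L\ra+2\pi\chi\log(\vep/2)+O(\vep\log\vep).
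\]
Finally, Lemma \ref{tau}(ii) gives $\de\tau=dG$ on $\up^3$, where $G_{\g_1,\g_2}$ is $C^1$ up to $\CC\setminus\{\g_1\infty,\g_1\g_2\infty\}$. Since $\pa'E=\pa'W$,
\[
\la\de\tau,E_\vep\ra=\la G,\pa'E_\vep\ra\longrightarrow\la G,\pa'W\ra=\la\de\theta,W\ra .\qedhere
\]
\end{proof}

In particular, $\mathcal{E}[\phi]$ does not depend on $f$, and $S[\phi]$ does not depend on the chains or on the normalization of $\Ga$.

\section{Deformation theory}

From now on $\phi$ is the hyperbolic metric and
\[
\vartheta=2\phi_{zz}-\phi_z^2 .
\]
Locally $e^\phi=|H'|^2/(\im H)^2$, where $H$ is an inverse branch of a universal covering by the upper half-plane. So $\vartheta$ is twice the Schwarzian derivative of $H$. In other words, it is the holomorphic quadratic differential $2(P_F-P_K)$.

\subsection{The deformation space}
We recall the classical facts that we need \cite{AB,Ah,Be,Mar}. Let $\nu$ be a Beltrami differential for $\Ga$ that vanishes on $\Lambda$ and has $\|\nu\|_\infty<1$. Let $w$ be the quasiconformal solution of $w_{\z}=\nu w_z$ fixing $0,1,\infty$. The marked groups $w\Ga w^{-1}$ are again purely loxodromic and geometrically finite. Taken up to conjugation, they form a connected complex manifold $\D(\Ga)$.

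A differential $\nu$ is \emph{harmonic} if $\nu_z+\phi_z\nu=0$. Small harmonic differentials are holomorphic coordinates near $\Ga$, the Bers coordinates, and any point of $\D(\Ga)$ can serve as the origin. The map $w$ depends holomorphically on these coordinates. As a function of the coordinates and $z$, it is continuous on $\hat\CC$ and is a smooth family of diffeomorphisms on $\Omega$. The hyperbolic metric of $w(\Omega)$ is also jointly smooth. Cotangent vectors are holomorphic quadratic differentials $Q$, paired with Beltrami differentials by $\iint Q\mu\,d^2z$. The Weil--Petersson norm of a harmonic $\mu$ is given by $\|\mu\|^2=\iint|\mu|^2e^\phi d^2z$.

Fix a complex line $\nu_0+\lambda\nu$ in a Bers chart. Write $w^\lambda,\g^\lambda,\Omega^\lambda,X^\lambda,M^\lambda$ for the corresponding objects, often omitting $\lambda$, and let a dot denote $\pa/\pa\lambda$. The tangent vector $\pa/\pa\lambda$ is represented by $u_{\z}$, where $u=\dot w\circ w^{-1}$. By the chain rule, its pairing with a differential $Q$ on $X^\lambda$ is
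\begin{equation}\label{pairing}
\iint_{X^\lambda}Q\,u_{\z}\,d^2z=\iint_X(Q\circ w)\,w_z^2\,\nu\,d^2z .
\end{equation}
If $\mu$ is its harmonic representative, then $\omega_{WP}=\frac i2\|\mu\|^2d\lambda\wedge d\bar\lambda$ on the line.

\subsection{Variational formulas}
Regard $\phi$ and $\vartheta$ as functions of $(\lambda,z)$ with $z\in\Omega^\lambda$, and set
\[
v=-2e^{-\phi}\phi_{\lambda\z},\qquad\mu=v_{\z}.
\]

\begin{lemma}\label{lift}
The following formulas hold:
\begin{align}
v\circ\g&=\g'v+\dot\g,\label{v1}\\
\phi_\lambda+v\phi_z+v_z&=0,\label{v2}\\
\vartheta_{\bar\lambda}&=-e^\phi\bar\mu.\label{v3}
\end{align}
Moreover, $\mu$ is the harmonic representative of $\pa/\pa\lambda$.
\end{lemma}

\begin{proof}
Applying $\pa_\lambda\pa_{\z}$ to \eqref{field} and using the Liouville equation, we get
\[
\bigl(\phi_{\lambda\z}\circ\g+\tfrac12e^{\phi\circ\g}\dot\g\bigr)\ov{\g'}=\phi_{\lambda\z},
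\]
which is \eqref{v1}. Formulas \eqref{v2} and \eqref{v3} are the identities
\[
(e^\phi v)_z=-2\phi_{\lambda z\z}=-e^\phi\phi_\lambda,\qquad
e^\phi\bar\mu=-2(\phi_{\bar\lambda zz}-\phi_z\phi_{\bar\lambda z})=-\vartheta_{\bar\lambda}.
\]
Since $\vartheta_{\bar\lambda}$ is holomorphic in $z$, the differential $\mu$ is harmonic. The field $u$ also satisfies \eqref{v1}, so $v-u$ is a vector field on $X^\lambda$. By Stokes' theorem, $v_{\z}$ and $u_{\z}$ have the same pairing with every $Q$.
\end{proof}

\subsection{Killing fields}
Let $\lie$ be the space of vector fields $k(z)\pa_z$, where $k$ is a polynomial of degree at most two. It is the Lie algebra of $\PSL(2,\CC)$, so each $k$ extends to a Killing field on $\up^3$. For a smooth map $\sigma:\up^3\to\lie$, let $Y_\sigma(Z)$ be the value at $Z$ of the Killing field $\sigma(Z)$. Explicitly, if $a,b,c$ are the values at $z$ of the polynomial $\sigma(z,t)$ and of its first two derivatives, then
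\begin{equation}\label{Y}
dz(Y_\sigma)=a-\tfrac12t^2\bar c,\qquad dt(Y_\sigma)=t\re b .
\end{equation}
This is clear for polynomials of degree at most one, and follows for multiples of $z^2$ by conjugating translations with $1/z$. The group $\PSL(2,\CC)$ acts on the maps $\sigma$ by $(\g\cdot\sigma)(Z)=\g_*\bigl(\sigma(\g^{-1}Z)\bigr)$, and $Y_{\g\cdot\sigma}=\g_*Y_\sigma$.

\begin{lemma}\label{key}
The 2-form
\[
\Xi_\sigma=\Lie_{Y_\sigma}\beta-d\im\Bigl(b\,\frac{dt}{t}-c\,dz\Bigr)
\]
satisfies $d\,\Xi_\sigma=-2\Lie_{Y_\sigma}\vol$, and $\Xi_{\g\cdot\sigma+k}=\g_*\Xi_\sigma$ for all $\g\in\PSL(2,\CC)$ and $k\in\lie$.
\end{lemma}

\begin{proof}
The first claim follows from $d\beta=-2\,\vol$. Let $Y^\flat$ denote the 1-form dual to $Y$ in the hyperbolic metric. By \eqref{Y},
\begin{align*}
\iota_{Y_\sigma}\beta&=t^{-2}\im(\bar a\,dz)-\tfrac12\im(c\,dz),\\
Y_{i\sigma}^\flat&=t^{-2}\im(\bar a\,dz)+\tfrac12\im(c\,dz)-\im b\;dt/t .
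\end{align*}
Cartan's formula now gives
\[
\Xi_\sigma=-2\,\iota_{Y_\sigma}\vol+dY_{i\sigma}^\flat .
\]
Thus the real linear map $\sigma\mapsto\Xi_\sigma$ commutes with $\PSL(2,\CC)$. It vanishes on every translation field, because translations preserve $\beta$ and have $b=c=0$. So it vanishes on their conjugates, the complex multiples of $(z-q)^2\pa_z$, and these span $\lie$.
\end{proof}

\subsection{Extension to the 3-manifold}
Restrict $\lambda$ to small real values $s$. The group $\Ga$ acts on $\mathcal{U}=\{(s,Z):Z\in\up^3\cup\Omega^s\}$ by $(s,Z)\mapsto(s,\g^sZ)$.

\begin{lemma}\label{flow}
There is a smooth map $\sigma:\mathcal{U}\to\lie$ with the following properties.
\begin{itemize}
\item[(i)] $(a,b,c)=(v,v_z,v_{zz})$ at $t=0$.
\item[(ii)] For each $s$, the form $\Xi_\sigma$ descends to the interior of $M^s$.
\item[(iii)] For small $s$, the flow of the time-dependent field $Y=Y_\sigma$ gives equivariant diffeomorphisms $\Phi_s:\up^3\cup\Omega^0\to\up^3\cup\Omega^s$.
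\end{itemize}
\end{lemma}

\begin{proof}
First, $\mathcal{M}=\Ga\bk\mathcal{U}$ is a manifold with boundary. Indeed, by discreteness, any sequence of distinct $\g_n\in\Ga$ has a subsequence converging to some $p\in\Lambda$ locally uniformly off some $p'\in\Lambda$. If $s_n\to s$, then $\g_n^{s_n}\to w^s(p)$ locally uniformly off $w^s(p')$. This holds on $\hat\CC$, and therefore on $\up^3\cup\hat\CC$. So the action on $\mathcal{U}$ is proper. It is free because $\Ga$ has no torsion.

Smooth maps $\sigma$ such that
\begin{equation}\label{auto}
\sigma=\g\cdot\sigma+\dot\g\circ\g^{-1}\qquad\text{for all }s\text{ and all }\g=\g^s
\end{equation}
are the sections of an affine bundle over $\mathcal{M}$. At $t=0$ let $\sigma(s,z)$ be the Taylor polynomial
\[
\zeta\longmapsto v(z)+v_z(z)(\zeta-z)+\tfrac12v_{zz}(z)(\zeta-z)^2 .
\]
By the chain rule, passing from a vector field to this polynomial commutes with M\"obius maps, and it fixes the elements of $\lie$. Hence \eqref{v1} implies \eqref{auto} at $t=0$. Extend this section from $\pa\mathcal{M}$ to $\mathcal{M}$ by a partition of unity. Then (i) holds, and (ii) follows from \eqref{auto} and Lemma \ref{key}.

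By \eqref{auto} the field $\pa_s+Y$ descends to $\mathcal{M}$, and by \eqref{Y} it is tangent to the boundary. Since $M^0$ is compact, for small $s$ the flow maps $M^0$ diffeomorphically onto an open and closed subset of the connected manifold $M^s$. This proves (iii).
\end{proof}

\section{Variation of the classical action}

Let $\Ga$ be of Class $A$. The maps $\Phi_s$ carry fundamental regions to fundamental regions, and $\D(\Ga)$ is connected, so every group in $\D(\Ga)$ is of Class $A$. By Theorem \ref{holography}, the value of the action at the hyperbolic metric is a well-defined function on $\D(\Ga)$, the \emph{classical action}
\begin{equation}\label{classical}
S=\mathcal{E}[\phi]-2\pi\chi(1+2\log2).
\end{equation}

\subsection{First variation}

\begin{theorem}\label{first}
The function $S$ is smooth on $\D(\Ga)$, and $\pa S=2(P_F-P_K)$.
\end{theorem}

\begin{proof}
Since $\vartheta$ is a smooth $(1,0)$-form on $\D(\Ga)$, it suffices to show that along every real line $\nu_0+s\nu$ in a Bers chart
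\begin{equation}\label{goal}
\frac{dS}{ds}=2\re\iint_{X^s}\vartheta\mu\,d^2z .
\end{equation}
Take $\sigma$, $Y$ and $\Phi_s$ from Lemma \ref{flow}, and let $D=\pa_s+\Lie_Y$ be the derivative along the flow. Adding \eqref{v2} to its conjugate gives
\begin{equation}\label{Dphi}
D\phi=\phi_s+v\phi_z+\bar v\phi_{\z}=-v_z-\ov{v_z}.
\end{equation}

Choose a cut-off function on $M^0$ and transport it by $\Phi_s$ to a function $f=te^{\psi/2}$ on $M^s$. Then $Df=0$, so $D\psi=-2\re b$ by \eqref{Y}. At $t=0$ this is the same equation as \eqref{Dphi}. Hence $\psi=\phi$ at $t=0$, and $f$ is a cut-off function for the hyperbolic metric for every $s$.

The flow preserves the levels of $f$. By \eqref{area}, Lemmas \ref{key} and \ref{flow}(ii), and Stokes' theorem,
\[
\frac{dA_\vep}{ds}=\iint_{X^s_\vep}(\Lie_Y\beta+D\alpha),\qquad
2\,\frac{dV_\vep}{ds}=2\int_{M^s_\vep}\Lie_Y\vol=\iint_{X^s_\vep}\Xi_\sigma .
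\]
In the difference $\Lie_Y\beta$ cancels. Since $dt/t=-d\psi/2$ on a level surface,
\[
2\,\frac{d}{ds}(A_\vep-2V_\vep)=\iint_{X^s_\vep}\Bigl(2D\alpha-d\im(b\,d\psi+2c\,dz)\Bigr).
\]
We may integrate over the fundamental domain $\Phi_s(F_\vep)$, and the integrand is smooth up to $t=0$. So the right side converges as $\vep\to0$, uniformly for small $s$. We may therefore interchange the limit and the derivative in \eqref{classical}, which gives
\begin{equation}\label{dS}
\frac{dS}{ds}=\iint_{X^s}\Bigl(D\bigl(|\phi_z|^2d^2z\bigr)-d\im(v_z\,d\phi+2v_{zz}\,dz)\Bigr).
\end{equation}

It remains to compute the integrand. Differentiate \eqref{Dphi} in $z$ and use $\mu_z=-\phi_z\mu$:
\[
D(\phi_z)=-v_{zz}-v_z\phi_z-\ov{(\mu_z+\phi_z\mu)}=-v_{zz}-v_z\phi_z .
\]
Since $D(d^2z)=2\re v_z\,d^2z$ and $dz\wedge d\z=-2i\,d^2z$, we obtain
\begin{align*}
D\bigl(|\phi_z|^2d^2z\bigr)&=-2\re(v_{zz}\phi_{\z})\,d^2z,\\
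-d\im(v_z\,d\phi+2v_{zz}\,dz)&=2\re(v_{zz}\phi_{\z}-\phi_z\mu_z-2\mu_{zz})\,d^2z .
\end{align*}
Finally, $\mu_{zz}=(\phi_z^2-\phi_{zz})\mu$, so
\[
-\phi_z\mu_z-2\mu_{zz}=(2\phi_{zz}-\phi_z^2)\mu=\vartheta\mu .
\]
Thus \eqref{dS} is \eqref{goal}.
\end{proof}

\subsection{Second variation}

\begin{theorem}\label{second}
On $\D(\Ga)$ we have $\bar\pa\pa S=-2i\,\omega_{WP}$. Hence $-S$ is a K\"ahler potential of the Weil--Petersson metric.
\end{theorem}

\begin{proof}
By Theorem \ref{first} and \eqref{pairing}, $S_\lambda=\iint_X(\vartheta\circ w)\,w_z^2\,\nu\,d^2z$. Here $w$ is holomorphic in $\lambda$ and $\vartheta$ is holomorphic in $z$. Therefore, by \eqref{pairing} and Lemma \ref{lift},
\[
S_{\lambda\bar\lambda}=\iint_X(\vartheta_{\bar\lambda}\circ w)\,w_z^2\,\nu\,d^2z
=\iint_{X^\lambda}\vartheta_{\bar\lambda}\,\mu\,d^2z=-\|\mu\|^2 .
\]
So the $(1,1)$-forms $\bar\pa\pa S$ and $-2i\,\omega_{WP}$ agree on every complex line in a Bers chart, and they are equal.
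\end{proof}

\subsection{Reciprocity}
Theorems \ref{first} and \ref{second} give $d(P_F-P_K)=-i\,\omega_{WP}$. For harmonic $\nu$, let $\vartheta^{(\nu)}$ be the $\lambda$-derivative at $0$ of $(\vartheta\circ w)\,w_z^2$ along the line $\lambda\nu$. The equality of mixed holomorphic derivatives of $S$ reads
\[
\iint_X\vartheta^{(\nu_1)}\nu_2\,d^2z=\iint_X\vartheta^{(\nu_2)}\nu_1\,d^2z .
\]
For a quasi-Fuchsian group, with $\nu_1$ and $\nu_2$ supported on different components of $X=X_1\sqcup X_2$, this is McMullen's reciprocity \cite{McM}. In this case \eqref{classical} also gives the symmetry $S(X_1,X_2)=S(\bar X_2,\bar X_1)$, because $(z,t)\mapsto(\z,t)$ is an isometry.

\end{document}
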